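\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{On the smallest spaces $L_{m+1,n}$ of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spaces $L_{m+1,n}$ are $\F_p$-vector spaces of logarithmic differential forms that govern the equidistant lifts of local $(\Z/p\Z)^n$-actions. Matignon, Pagot and Turchetti excluded spaces $L_{\lambda p,2}$ for $p>3\lambda$ and asked for such an obstruction in higher dimension. For all $n\geq 3$ and all primes $p$ above an absolute constant, we exclude spaces $L_{\lambda p^{n-1},n}$ in the optimal range $p>\lambda+1$, and we classify them for $\lambda\leq (p-1)p^{n-2}$. In every odd characteristic and every dimension $n\geq2$, we also construct spaces that are not \'etale pullbacks of standard ones.
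\end{abstract}

\maketitle

\section{Introduction}

A group action on a curve in characteristic $p$ need not lift to characteristic zero. When a lift exists, the position of its branch points is recorded by differential forms in characteristic $p$. For elementary abelian groups, this leads to the following objects, studied by Pagot \cite{Pagot}.

\begin{definition*}
Let $k$ be an algebraically closed field of characteristic $p>0$. A \emph{space $L_{m+1,n}$} is an $n$-dimensional $\F_p$-vector space of logarithmic differential forms on $\PP^1_k$ whose nonzero elements vanish to order $m-1$ at $\infty$ and nowhere else.
\end{definition*}

Such a space exists exactly when some $(\Z/p\Z)^n$-extension of $k[\![t]\!]$ with a single ramification jump $m$ has a lift with equidistant branch locus (see \cite[\S1]{MPT} and \cite[Th\'eor\`eme 11]{Pagot}). One always has $m+1=\lambda p^{n-1}$ for an integer $\lambda>0$, and Matignon, Pagot and Turchetti \cite{MPT} raise the following problem.

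\begin{question}
Given $p$ and $n$, which values of $\lambda$ occur?
\end{question}

The smallest value known to occur for $n\geq2$ is $\lambda=p-1$. It is realized by the \emph{standard} spaces, which go back to Matignon \cite{Matignon}: their poles are the nonzero elements of an $n$-dimensional $\F_p$-subspace of $k$. Their \'etale pullbacks realize the multiples of $p(p-1)$. In the other direction, Pagot \cite{Pagot} settled the case $n=2$, $\lambda\leq3$, and the first main result of \cite{MPT} (Theorem 3.9 there) excludes spaces $L_{\lambda p,2}$ for $p>3\lambda$. This gives no information for $n\geq3$, where only $\lambda=1$ with $p$ odd had been excluded \cite[Theorem 4.31]{MPT}. Whether a fixed pair $(\lambda,n)$ with $n\geq3$ is excluded for almost all $p$ is left open in \cite[Remark 3.13]{MPT}.

Our first result provides this obstruction, uniformly in $n$ and with the best possible dependence on $\lambda$.

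\begin{theorem*}[cf. Theorem \ref{thm:class}]
There is an absolute constant $p_0$ such that the following hold for all $p\geq p_0$ and $n\geq3$.
\begin{itemize}
\item There are no spaces $L_{\lambda p^{n-1},n}$ when $p>\lambda+1$.
\item When $p=\lambda+1$, every such space is equivalent to a standard space.
\item When $\lambda\leq(p-1)p^{n-2}$, every such space is an \'etale pullback of a standard space. In this range, the values that occur are therefore $p-1$ and the multiples of $p(p-1)$.
\end{itemize}
\end{theorem*}

It follows from a description that is valid for every $\lambda$. By \cite{MPT}, a space $L_{\lambda p^{n-1},n}$ is encoded by a vector $Q$ of $n$ polynomials of degree $\lambda$. For a standard space, $Q$ is proportional to $B^p-X^{p-1}B$ with $B\in k^n$, where powers are taken entrywise. We show that the general space has the same shape.

\begin{theorem*}[cf. Theorem \ref{thm:structure}]
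Let $p\geq p_0$ and $n\geq3$. The vector $Q$ of any space $L_{\lambda p^{n-1},n}$ is of the form $(B^p-w^{p-1}B)/\nu$, with $w,\nu\in k[X]$ and $B\in k[X]^n$ such that $(wQ)'\in k^\times B^p$.
\end{theorem*}

The proof starts from a criterion of \cite{MPT}, which we rewrite as a Thue equation $F(r_0,r_1)=1$ of degree $p-2$ over $k[X]$. We differentiate this equation, following the idea by which Osgood \cite{Osgood} treated Diophantine approximation in function fields. As in his work, a Riccati case has to be handled separately. What makes the method succeed here is that $F$ acquires a root of very high multiplicity at every zero of a certain Wronskian. This eventually forces $F$ to be a power of a linear form.

The description also suggests how to build new spaces. The introduction of \cite{MPT} ends by asking for spaces other than \'etale pullbacks of standard spaces when $n=2$ and $p\geq5$, and when $n\geq3$. The next theorem supplies both. Its construction extends to all $p$ the one given for $p=2$ in \cite[Theorem 4.25]{MPT}.

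\begin{theorem*}[cf. Theorem \ref{thm:examples}]
Let $p$ be any prime, $n\geq2$ and $u\geq0$, and let $j$ be $1$ or a positive multiple of $p$. Then the value $\lambda=pu(p^n-p^{n-1}-1)+(p-1)j$ occurs. If $p-1\nmid u$, the corresponding spaces are not \'etale pullbacks of standard spaces.
\end{theorem*}

These results do not answer the Question completely. The constant $p_0$ is effective, but we have not computed it, and we do not determine all the values $\lambda>(p-1)p^{n-2}$ that occur (see Remark \ref{rmk:rest}). Moreover, our obstruction needs $n\geq3$, so that for $n=2$ the range $p>3\lambda$ of \cite{MPT} remains the best known. Dimension two does behave differently: we show in Proposition \ref{prop:dim2} that $\lambda=(p-1)^2$ occurs there, whereas the first theorem excludes it for $n\geq3$ and $p\geq p_0$.

\subsection*{Structure of the paper}
Section 2 attaches the form $F$ to a space. Section 3 proves that $F$ is a power of a linear form, and Section 4 deduces the first two theorems. Section 5 contains the new examples. Appendix A gathers the standard facts on polynomial vectors and binary forms that we use.

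\subsection*{Notation and conventions}
We set $A=k[X]$, $K=k(X)$ and $\pi_j=1+p+\dots+p^{j-1}$. The local ring at $x\in k$ is $\calO_x$. A prime denotes $d/dX$, applied to entries or coefficients, and an exponent $(j)$ denotes its $j$-th iterate. An object is \emph{horizontal} if its derivative vanishes, that is, if its entries are $p$-th powers.

For a vector or covector $Z$, we write $Z^p$ for the entrywise power and $\deg Z$ for the largest degree of an entry. It is \emph{primitive} if its entries are coprime. For a binary form $G$ over $A$, we obtain $G^{[p]}$ by raising the coefficients to the power $p$, and $G_x$ by setting $X=x$. The \emph{height} of a rational function or vector is the largest degree among its least common denominator and the corresponding numerators. All constants implied by $O(\cdot)$ are absolute.

An \emph{\'etale pullback} is a pullback by a polynomial $w$ with $w'\in k^\times$. It multiplies $\lambda$ by $\deg w$, which is $1$ or a multiple of $p$ \cite[Lemma 2.14]{MPT}. When $\deg w=1$, the two spaces are called \emph{equivalent}.

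\section{Preliminaries}

In this section we recall the criterion of \cite{MPT}, turn it into a Thue equation, and differentiate that equation.

\subsection{Known results on spaces $L_{\lambda p^{n-1},n}$}

The Moore determinant of a vector $Z$ is $\Delta_n(Z)=\det(Z,Z^p,\dots,Z^{p^{n-1}})$. It is the product of the nontrivial $\F_p$-linear combinations of the entries of $Z$, taken up to scalars.

Let $n\geq2$. We call $Q\in A^n$ \emph{admissible} if it has degree $\lambda\geq1$ and its leading coefficient $q\in k^n$ satisfies $\Delta_n(q)\neq0$. We attach to it a covector $P$ and two polynomials:
\[
P(Z)=\det(Z,Q,Q^p,\dots,Q^{p^{n-2}}),\qquad W=P(Q'),\qquad \Delta=\Delta_n(Q)=P^p(Q).
\]

\begin{proposition}[{\cite[Theorem 4.10, Proposition 4.20 and Remark 4.8]{MPT}}]\label{prop:MPT}
The spaces $L_{\lambda p^{n-1},n}$ are the $\F_p$-spans of the entries of $P\,dX/\Delta$, for the admissible $Q$ of degree $\lambda$ such that
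\begin{equation}\label{eq:crit}
(W\Delta^{p-2})^{(p-2)}=1.
\end{equation}
For such a $Q$, the roots of $\Delta$ are simple and are the poles of the space.
\end{proposition}

There is a simple way of satisfying this condition.

\begin{lemma}\label{lem:suff}
Let $Q$ be admissible. If $W\in k^\times w^{p-2}$ and $(w\Delta)'\in k^\times$ for some $w\in A$, then a scalar multiple of $Q$ satisfies \eqref{eq:crit}.
\end{lemma}
\begin{proof}
For $y=w\Delta$ we have $(y^{p-2})^{(p-2)}=(p-2)!\,(y')^{p-2}$. So the left side of \eqref{eq:crit} is a nonzero constant, and it is homogeneous of positive degree in $Q$.
\end{proof}

\subsection{A Thue equation}

Until the end of Section 4, we assume that $n\geq3$, that $p\geq7$, and that $Q$ is admissible and satisfies \eqref{eq:crit}. We set
\[
d=p-2,\qquad R=Q^{p^{n-2}},\qquad \delta=\lambda\pi_{n-2},\qquad \Lambda=\deg R=(p-1)\delta+\lambda.
\]
Note that $R$ is horizontal, that $\delta=\lambda$ if $n=3$, and that $\delta>p\lambda$ if $n\geq4$.

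Since $\Delta$ has simple roots, the entries of $Q(x)$ satisfy at most one $\F_p$-linear relation up to scalars, for every $x\in k$. Hence $Q,\dots,Q^{p^{n-2}}$ are independent at every point, and they form a reduced basis of $\ker P$ (see \S\ref{app:bases}). In particular, $P$ is primitive of degree $\Lambda+\delta$.

Let $\calN$ be the $A$-module of covectors killing $Q,\dots,Q^{p^{n-3}}$. It has a reduced basis $\ell_0,\ell_1$ of degrees $d_0\leq d_1$ with $d_0+d_1=\delta$. We scale it so that
\[
[Y,Z]:=\det(Y,Q,\dots,Q^{p^{n-3}},Z)=\ell_0(Y)\ell_1(Z)-\ell_1(Y)\ell_0(Z).
\]
Then $\ell_0^p,\ell_1^p$ is a reduced basis of the covectors killing $Q^p,\dots,Q^{p^{n-2}}$. Put
\[
r_i=\ell_i(R),\qquad v_i=\ell_i(Q'),\qquad m_i=\ell_i^p(Q)\qquad(i=0,1).
\]
The pairs $r=(r_0,r_1)$ and $m=(m_0,m_1)$ are primitive. The formula for $[Y,Z]$ and its $p$-th power give
\begin{equation}\label{eq:basic}
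\begin{aligned}
P&=r_1\ell_0-r_0\ell_1=(-1)^n(m_1\ell_0^p-m_0\ell_1^p),\\
W&=v_0r_1-v_1r_0=(-1)^n(m_0'm_1-m_0m_1'),\\
\Delta&=m_0r_1^p-m_1r_0^p.
\end{aligned}
\end{equation}

We view a binary form $G\in A[T_0,T_1]$ as the polynomial $G(Z)=G(\ell_0(Z),\ell_1(Z))$ in a vector $Z$ of indeterminates, and write $|G|$ for its degree in $X$. As the basis is reduced, $|G|$ is the weighted degree for which $X,T_0,T_1$ have weights $1,d_0,d_1$. By Gauss's lemma,
\begin{equation}\label{eq:div}
\text{if $G(r)=0$ then $P$ divides $G$; if moreover $|G|<\Lambda+\delta$, then $G=0$.}
\end{equation}

With $t=m_0/m_1$, we have $W(m_0T_1-m_1T_0)^d=\pm m_1^p(tT_1-T_0)^dt'$. This is a derivative, so its $d$-th derivative is horizontal. We can therefore define a form $F\in A[T_0,T_1]$ of degree $d$ by
\begin{equation}\label{eq:F}
F^{[p]}=\bigl(W(m_0T_1-m_1T_0)^d\bigr)^{(d)}.
\end{equation}
A change of basis of $\calN$ acts on $m$ by a horizontal matrix, so \eqref{eq:F} holds in any basis of $\calN$, up to a constant factor.

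\begin{lemma}\label{lem:Thue}
We have $F(r)=1$ and $|F|\leq\Lambda-1$.
\end{lemma}
\begin{proof}
Substituting $r^p$ in \eqref{eq:F} gives $F(r)^p=1$, by \eqref{eq:crit}. Next, $\deg m_i\leq pd_i+\lambda$ and $\deg W\leq p\delta+2\lambda-2$. So the coefficient of $T_0^{d-i}T_1^i$ in $F$ has degree at most $\delta+\lambda-1+id_0+(d-i)d_1$, and $|F|\leq\delta+\lambda-1+d\delta=\Lambda-1$.
\end{proof}

For $x\in k$, let $\tau_x\in\PP^1(k)$ be the point $(m_0(x)^{1/p}:m_1(x)^{1/p})$.

\begin{lemma}\label{lem:local}
Let $x\in k$ and $e=1+\ord_xW$.
\begin{enumerate}
\item We have $e\leq p-1$. If $m_0(x)=0$, then $\ord_xm_0=e$.
\item Let $u_0,u_1$ be a basis of $\calO_x^2$ such that $u_1(x)$ represents $\tau_x$, and write $F(s_0u_0+s_1u_1)=\sum g_is_0^{d-i}s_1^i$. Then
\[p\ord_xg_i\geq e(i+1)-(p-1),\]
and $g_i(x)\neq0$ if the right side is zero.
\item If $e\geq2$, then $r(x)$ does not represent $\tau_x$.
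\end{enumerate}
\end{lemma}
\begin{proof}
If $\ord_xW>d$, then \eqref{eq:F} gives $F_x=0$, contradicting $F(r)=1$. So $e\leq p-1$.

Put $M_j=\det(m,u_j^p)$. Then $M_0$ is a unit, $M_1(x)=0$, and $W$ is a unit times $M_1'M_0-M_1M_0'$. This forces $\ord_xM_1=e$, which for the standard basis completes (i). Part (ii) follows from $g_i^p=\binom di(WM_0^{d-i}M_1^i)^{(d)}$.

If $e\geq2$, then $m'(x)$ is proportional to $m(x)$. Were $r(x)^p$ proportional to $m(x)$ too, $x$ would be a multiple root of $\Delta$.
\end{proof}

\subsection{Differentiating the equation}

Consider the derivations
\[
D_i=m_i\frac{\partial}{\partial X}+\ell_i^p(Z)\,\partial_{Q'}\qquad(i=0,1)
\]
of $A[Z]$, where $\partial_{Q'}$ is the derivative with respect to $Z$ in the direction $Q'$. Since $\ell_j'(Q)=-v_j$, the covector $D_i\ell_j=m_i\ell_j'+v_j\ell_i^p$ lies in $\calN$, and its value at $R$ is $m_ir_j'$. So $D_i$ acts on binary forms, and $(D_iG)(r)=m_i\cdot(G(r))'$. By Lemma \ref{lem:Thue} and \eqref{eq:div}, there are forms $a_0,a_1$ of degree $p-3$ with
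\begin{equation}\label{eq:a}
D_iF=Pa_i,\qquad |a_i|\leq pd_i+\lambda-\delta-2.
\end{equation}
The bound comes from $|D_iF|\leq|F|+pd_i+\lambda-1$. By \eqref{eq:basic} we have $m_1D_0-m_0D_1=\pm P\partial_{Q'}$. Writing $\partial_i=\partial/\partial T_i$, we obtain
\begin{equation}\label{eq:polar}
m_1a_0-m_0a_1=\pm\partial_vF,\qquad\text{where }\partial_v=v_0\partial_0+v_1\partial_1.
\end{equation}

Finally, fix a horizontal $Y\in A^n$ with $\ell_0^p(Y)=0$ and $\ell_1^p(Y)=1$. Then $[Y,R]=P(Y)=\pm m_0\neq0$. Evaluating $D_0F=Pa_0$ on the plane spanned by $R$ and $Y$, where $\ell_0^p$ vanishes, gives
\begin{equation}\label{eq:plane}
\bigl(F(s_0R+s_1Y)\bigr)'=\pm s_1\,a_0(s_0R+s_1Y).
\end{equation}

\section{An obstruction to the existence of spaces $L_{\lambda p^{n-1},n}$}

This section is devoted to the following statement.

\begin{theorem}\label{thm:power}
There is an absolute constant $p_0$ such that, if $p\geq p_0$, then $F=\beta^d$ for a horizontal $\beta\in\calN$ with $\beta(R)=1$.
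\end{theorem}

We first treat the case $a_0=0$, in which the roots of $F$ satisfy a common Riccati equation. We then distinguish two cases according to the vanishing of
\[J=[Q'',Q'],\]
a polynomial of degree at most $3\delta$. From \S\ref{sec:J0} on, $p$ is assumed to be larger than a suitable absolute constant.

\subsection{The Riccati case}

\begin{proposition}\label{prop:Riccati}
If $a_0=0$, then $F=\beta^d$ for some $\beta\in\calN$ with $\beta(R)=1$.
\end{proposition}
\begin{proof}
Let $I$ be a homogeneous invariant of degree $N>0$ of binary forms of degree $d$. We show that $I(F)=0$ by comparing its degree with its number of zeroes, using \S\ref{app:inv}.

\emph{The degree.} Changing the basis of $\calN$ lets us subtract from one $m_i$ a multiple of the other by an element of $k[X^p]$. Neither can become zero, as $W\neq0$. So in some basis $\deg m_0\not\equiv\deg m_1\pmod p$, and then $\deg m_0+\deg m_1=\deg W+1$. Formula \eqref{eq:F} in this basis gives
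\[
p\deg I(F)\leq N\Bigl(\deg W+\frac d2(\deg W+1)-d\Bigr)<\frac{Np}2\deg W.
\]

\emph{The zeroes.} We return to the basis $\ell_0,\ell_1$. It suffices to prove that $\ord_xI(F)\geq N(e-1)/2$ whenever $e=1+\ord_xW\geq2$. By \eqref{eq:plane}, the form $F(s_0R+s_1Y)$ is horizontal. Let $\bar Y=(\ell_0(Y),\ell_1(Y))$, so that $\det(\bar Y,r)=\pm m_0$.

Suppose that $m_0(x)\neq0$. Then $r,\bar Y$ is a basis of $\calO_x^2$. After a constant change of basis, Lemma \ref{lem:local}(ii) applies with horizontal $g_i$. Let $i_0=\lfloor(p-1)/e\rfloor$. For $i\geq i_0$, the coefficient $g_i$ vanishes at $x$, hence to order at least $p$. So $\ord_xg_i\geq i-i_0+1$ for all $i$, and $\ord_xI(F)\geq N(p/2-i_0)$. This is enough, because $e+2(p-1)/e\leq p+1$ for $2\leq e\leq p-1$.

Suppose that $m_0(x)=0$, so that $\ord_xm_0=e$. Subtracting from $Y$ a horizontal multiple of $R$, we may assume that $F(r+s\bar Y)$ has no linear term in $s$. Write $\bar Y=cr+m_0u$, where $r,u$ is a basis of $\calO_x^2$, chosen so that $F(r+su)=\sum g_is^i$ has no linear term either. Then $c=0$, so $g_im_0^i$ is horizontal. Thus each nonzero $g_i$ has order
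\[o_i\equiv-ei\pmod p.\]
In particular $g_i(x)=0$ for $i\geq1$, and $u(x)$ is the only root of $F_x$. Since $\tau_x$ is a root by Lemma \ref{lem:local}(ii), that lemma applies to the basis $r,u$.

We claim that $o_i\geq ei/(p-1)$. Otherwise $o_i<e$, and $o_i+ei$ is a multiple of $p$ exceeding $po_i$. Then $o_i+ei\geq po_i+p\geq e(i+1)+1$, which contradicts $o_i<e$. The claim gives
\[\ord_xI(F)\geq\frac{Ned}{2(p-1)}\geq\frac{N(e-1)}2.\]

\emph{Conclusion.} All invariants of $F$ of positive degree vanish, so $F$ has a root of multiplicity $h>d/2$. This root is defined over $K$, as it is unique and $d<p$. Hence $F=\beta^hF_1$ with $\beta\in\calN$ and $F_1\in A[T_0,T_1]$. Since $F(r)=1$, we can normalize so that $\beta(r)=F_1(r)=1$. The form $F_1-\beta^{d-h}$ vanishes at $r$ and has weighted degree at most $|F|$, so it is zero by \eqref{eq:div}.
\end{proof}

\subsection{The case $J=0$}\label{sec:J0}

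\begin{proposition}\label{prop:J0}
If $J=0$, then the conclusion of Theorem \ref{thm:power} holds.
\end{proposition}
\begin{proof}
The nonzero covector $[Q',\cdot\,]\in\calN$ is proportional to its derivative $[Q'',\cdot\,]$. So its primitive part $\beta$ satisfies $\beta'\in A\beta$, and is horizontal. Moreover $\deg\beta\leq\delta+\lambda$. The $p$-th power $\beta(R)$ divides $W=[Q',R]$, so it is constant by Lemma \ref{lem:local}(i). We normalize it to be $1$.

If $n\geq4$, then $|\beta^d|\leq(p-2)(\delta+\lambda)<\Lambda+\delta$, and $F=\beta^d$ by \eqref{eq:div}.

Let $n=3$ and write $\beta=\gamma^p$, so that $\gamma(Q)=1$. Let $u_0,u_1$ be a reduced basis of $\ker\gamma$. Then $Q,u_0,u_1$ is a basis of $A^3$. Its dual basis is $\gamma,\tilde\ell_0,\tilde\ell_1$, where $\tilde\ell_0,\tilde\ell_1$ is a basis of $\calN$. All these vectors and covectors have degree $O(\lambda)$. For a binary form $G$, let $\|G\|$ be the largest degree of its coefficients in the basis $\tilde\ell_0,\tilde\ell_1$.

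The polynomials $\tilde\ell_i^{\,p}(Q)$ are the coordinates of $Q$ in the reduced basis $u_0^p,u_1^p$ of $\ker\beta$, so they have degree at most $\lambda$. Also $\deg W\leq\deg[Q',\cdot\,]\leq2\lambda$, because $\beta(R)=1$. Hence $\|F\|\leq\lambda$ by \eqref{eq:F}. The formula $D_0\tilde\ell_i=m_0\tilde\ell_i'+\tilde\ell_i(Q')\ell_0^p$ now gives
\[\|D_0F\|\leq pd_0+O(\lambda)\leq p\lambda/2+O(\lambda).\]
On the other hand $\|P\|\geq p\lambda-O(\lambda)$, so $a_0=0$. By Proposition \ref{prop:Riccati}, $F=\beta_1^d$ with $\beta_1(R)=1$, and $\beta_1=\beta$ by \eqref{eq:div}.
\end{proof}

\subsection{The case $J\neq0$}

In this subsection we assume $J\neq0$ and derive a contradiction. Since $W'=[Q'',R]$, the Pl\"ucker relation reads
\[
JP=W\,[Q'',\cdot\,]-W'\,[Q',\cdot\,].
\]
As $P$ is primitive of degree $\Lambda+\delta$, it follows that $\gcd(W,W')$ divides $J$ and that $\deg W=p\delta+O(\delta)$. Call $x\in k$ \emph{good} if $W(x)=0$ and $J(x)\neq0$. Good points are simple zeroes of $W$, and there are $p\delta+O(\delta)$ of them.

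At a good point, Lemma \ref{lem:local}(ii) shows that $\tau_x$ is a root of $F_x$ of multiplicity exactly $(p-1)/2$. So $F$ is not a multiple of a power of a linear form, and Proposition \ref{prop:Riccati} gives
\[a_0\neq0.\]
Moreover $v(x)\neq0$ because $J(x)\neq0$, and $v(x)$ is proportional to $r(x)$ because $W(x)=0$. By Lemma \ref{lem:local}(iii), the multiplicity of $\tau_x$ in $(\partial_vF)_x$ is therefore exactly $(p-3)/2$.

\begin{lemma}\label{lem:unbalanced}
We have $d_0=O(\delta/p)$.
\end{lemma}
\begin{proof}
Consider the form $E=T_1^pa_0-T_0^pa_1$, of degree $2p-3$. By \eqref{eq:a} we have $|E|<\Lambda\leq p\delta$, and by \eqref{eq:polar}
\[
m_iE=\pm T_i^p\,\partial_vF+a_i(m_0T_1^p-m_1T_0^p)\qquad(i=0,1).
\]
Let $x$ be good. Choosing $i$ with $m_i(x)\neq0$, we see that $\tau_x$ has multiplicity exactly $(p-3)/2$ in $E_x$. As $W$ has a simple zero at $x$, the polynomial $E^{[p]}(m)$ then has order exactly $p-3$ at $x$. Let $T_0^h$ be the largest power of $T_0$ dividing $E$.

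\smallskip
\emph{First case: $h\geq0.9p$.} The nonzero polynomial $(E/T_0^h)^{[p]}(m)$ has degree at most $p^2\delta-phd_0+O(p\delta)$. It has order $p-3$ at each good point where $m_0$ does not vanish. The other good points are double zeroes of $m_0$, so they number at most $(pd_0+\lambda)/2$. Hence
\[
(p-3)\bigl(p\delta-pd_0/2-O(\delta)\bigr)\leq p^2\delta-phd_0+O(p\delta).
\]
This gives $(h-p/2)d_0=O(\delta)$, as required.

\smallskip
\emph{Second case: $h<0.9p$.} We show that this is impossible. From $hd_0+(2p-3-h)d_1\leq|E|<p\delta$ we get $d_1-d_0=O(\delta/p)$. Consequently
\begin{equation}\label{eq:balanced}
pd_i=p\delta/2+O(\delta)\qquad(i=0,1),
\end{equation}
and the coefficients of $E$ have degree $O(\delta)$.

Factor $E$ in $k[X,T_0,T_1]$. A factor lying in $A[T_0^p,T_1^p]$ cannot vanish at $(x,\tau_x)$ for a good $x$, since the multiplicity there is less than $p$. Among the remaining irreducible factors, let $E_1$ be the product of those of multiplicity greater than $N=\lfloor0.45p\rfloor$, each taken once. Let $E_2$ be the product of the others, with their multiplicities. Then $E_1$ has degree at most $4$ in $T_0,T_1$, and its coefficients have degree $O(\delta/p)$.

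Dehomogenize $E_2$ in a general coordinate $T$. For general $c_j\in k$, the polynomials $E_2$ and $\sum_{j=1}^Nc_j\partial_T^jE_2$ are coprime over $K$. Their resultant is thus nonzero, of degree $O(p\delta)$. By \S\ref{app:res}, it has order at least $(p-3)/2-N$ at every good $x$ with $E_1(x,\tau_x)\neq0$. So there are only $O(\delta)$ such points.

At all the other good points, the nonzero polynomial $E_1^{[p]}(m)$ has a multiple zero. By \eqref{eq:balanced}, this forces $E_1$ to have degree exactly $4$, and
\[\kappa=E_1^{[p]}(m)/W^2\]
to have height $O(\delta)$.

Let $x$ be a good point where $\kappa$ is regular. For a computation at $x$, we make a constant change of basis of determinant $1$ so that $m_0(x)=0$. Then $t=m_0/m_1$ satisfies $t'=\pm W/m_1^2$ and $\kappa\,t'^2=b(t)$, where $b$ is a polynomial with horizontal coefficients. Differentiating, dividing by $t'$, and differentiating again gives $3\kappa't''+2\kappa t'''=0$ at $x$. In terms of $W$, this says that
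\[3\kappa'W'+2\kappa\bigl(W''-4W'm_1'/m_1\bigr)=0\quad\text{at }x.\]
Introduce the covectors $\eta_{ij}=\det(Q^{(i)},Q^{(j)},Q^p,\dots,Q^{p^{n-3}},\,\cdot\,)$, of degree $O(\delta)$. We have
\[W=\eta_{10}(R),\qquad W'=\eta_{20}(R),\qquad W''=\eta_{30}(R)+\eta_{21}(R).\]
Also $\eta_{21}(R)=(-1)^n(m_0''m_1'-m_0'm_1'')$, which agrees with $W'm_1'/m_1$ at $x$. So the covector
\[\eta=3\kappa'\eta_{20}+2\kappa\,\eta_{30}-6\kappa\,\eta_{21},\]
which has height $O(\delta)$, is such that $\eta(R)$ vanishes at all but $O(\delta)$ good points. Hence $\kappa_1=\eta(R)/W$ has height $O(\delta)$.

The covector $\eta-\kappa_1\eta_{10}$ has height $O(\delta)$ and kills $Q^p,\dots,Q^{p^{n-2}}$. It is nonzero, its value at $Q$ being $\pm6\kappa J$. Clearing denominators, we get a nonzero element of $A\ell_0^p+A\ell_1^p$ of degree $O(\delta)$. This contradicts \eqref{eq:balanced}.
\end{proof}

By \eqref{eq:a}, a monomial $T_0^{p-3-j}T_1^j$ can occur in $a_0$ only if
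\[j(d_1-d_0)\leq3d_0+\lambda-\delta-2.\]
For $n\geq4$, Lemma \ref{lem:unbalanced} makes the right side negative, which contradicts $a_0\neq0$. For $n=3$ it forces $j=0$. We are left with the situation where
\begin{equation}\label{eq:alpha}
n=3,\qquad a_0=\alpha T_0^{d-1},\qquad 0\neq\alpha\in A,\qquad \deg\alpha\leq3d_0=O(\lambda/p).
\end{equation}
Here $\ell_0'\neq0$, since otherwise $\ell_0$ would kill $Q,Q',Q''$ and $J$ would vanish. As $\deg\ell_0'<d_0$, the covector $\ell_0'$ is not in $\calN$, so $v_0=-\ell_0'(Q)\neq0$. We set
\[\Theta=\det(\ell_0,\ell_0',\ell_0^p),\]
a polynomial of degree $O(\lambda)$, and exclude in turn the two possibilities for it.

\begin{lemma}\label{lem:theta0}
In the situation \eqref{eq:alpha}, we cannot have $\Theta=0$.
\end{lemma}
\begin{proof}
Suppose $\Theta=0$. The covectors $\ell_0,\ell_0^p$ are independent, since $m_0\neq0$, so $\ell_0'$ is a combination of them. Evaluating at $Q$ determines the coefficient of $\ell_0^p$ and gives
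\[v_0\,\ell_0\wedge\ell_0^p=-m_0\,\ell_0\wedge\ell_0'.\]
Regard $v_0$, $m_0$ and the entries of $\ell_0\wedge\ell_0'$ as sections of line bundles on $\PP^1_k$ of degrees $\lambda+d_0-1$, $\lambda+pd_0$ and $2d_0-1$. For $x\in\PP^1(k)$, let $c_x$ be the smaller of the orders of $v_0$ and $m_0$ at $x$. The identity shows that $\sum c_x\geq\lambda-d_0$.

Let $x\in k$ with $c_x>0$, and let $e=\ord_xm_0$. If $e=1$, the coefficient of $T_1^d$ in $F_x$ is nonzero by Lemma \ref{lem:local}. Comparing the coefficients of $T_1^{d-1}$ in \eqref{eq:polar} then gives $v_1(x)=0$. So $W(x)=0$, contrary to $e=1$. Thus $e\geq2$, and $r_0(x)\neq0$ by Lemma \ref{lem:local}(iii). From $v_1r_0=v_0r_1-W$ we get $\ord_xv_1\geq\min(c_x,e-1)\geq c_x/2$. Then \eqref{eq:polar} gives $\ord_x\alpha\geq c_x/2$. Therefore $\sum_{x\in k}c_x\leq6d_0$.

Now suppose $c=c_\infty>0$. Since $\Delta=m_0r_1^p-m_1r_0^p$ has degree $\lambda\pi_3$, we must have $\deg m_1=pd_1+\lambda$ and $\deg r_0=d_0+\Lambda$. By \eqref{eq:basic}, we get first $\deg W\leq\Lambda+2\lambda-1-c$, and then $\deg v_1\leq\lambda+d_1-1-c$. Hence $|\partial_vF|$ and $|m_0a_1|$ are at most $\Lambda+\lambda-c$, while $|m_1a_0|\geq\Lambda+\lambda-3d_0$. By \eqref{eq:polar}, $c\leq3d_0$.

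Altogether $\lambda\leq10d_0$, which contradicts $d_0=O(\lambda/p)$.
\end{proof}

\begin{lemma}\label{lem:theta1}
In the situation \eqref{eq:alpha}, we cannot have $\Theta\neq0$.
\end{lemma}
\begin{proof}
Suppose $\Theta\neq0$. We have $r_0\neq0$, since $P$ is not a multiple of $\ell_0$. Write $\ell_0(sR+Y)=r_0(s-\chi)$. As $R,Y$ is a horizontal basis of $\ker\ell_0^p$, we have $\chi'\in k^\times\Theta/r_0^2$. By \eqref{eq:plane}, the monic polynomial $\varphi(s)=F(sR+Y)$ satisfies
\[
\varphi'=\tilde\alpha(s-\chi)^{d-1},\qquad\tilde\alpha=\pm\alpha r_0^{p-3}.
\]
Writing $\varphi=\sum_jb_j(s-\chi)^j$, this means that
\begin{equation}\label{eq:b}
b_j'=(j+1)\chi'b_{j+1}\quad(j\leq d-2),\qquad b_{d-1}'=d\chi'+\tilde\alpha.
\end{equation}
In particular $b_0\neq0$, since $\varphi\neq(s-\chi)^d$.

Put $\varphi_i=\sum_j\binom{d-j}ib_j(s-\chi)^j$. Up to a nonzero constant, this is $(m_0/r_0)^i(\partial_1^iF)(sR+Y)$. A comparison of coefficients, using \eqref{eq:b} for the second line, gives
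\begin{gather}
(s-\chi)\partial_s\varphi_i=(d-i)\varphi_i-(i+1)\varphi_{i+1},\label{eq:R1}\\
\varphi_1'=\chi'\partial_s\varphi+\tilde\alpha(s-\chi)^{d-1},\qquad\varphi_i'=\chi'\partial_s\varphi_{i-1}\quad(i\geq2).\label{eq:R2}
\end{gather}

\emph{The discriminant of $\partial_1^3F$ vanishes.} Let $x$ be a good point with $m_0(x)v_0(x)\neq0$, so that also $r_0(x)\neq0$. There are $p\lambda+O(\lambda)$ such points. At $x$, the polynomial $\varphi$ has a root $\sigma\in k$ of multiplicity $(p-1)/2$. By \eqref{eq:R1} and \eqref{eq:R2}, the specializations at $x$ of
\[\varphi_3,\qquad\varphi_3'=\chi'\partial_s\varphi_2,\qquad\varphi_3''=\chi''\partial_s\varphi_2+\chi'^2\partial_s^2\varphi_1\]
are divisible by $(s-\sigma)^{(p-7)/2}$. So $\varphi_3$ is divisible by this power modulo $(X-x)^3$. By \S\ref{app:res}, the discriminant has order at least $3(p-9)/2$ at $x$. This gives $\frac32p^2\lambda+O(p\lambda)$ zeroes. But by \S\ref{app:inv} its degree is at most
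\[2(p-6)\bigl(\Lambda-(p-5)\lambda/2\bigr)=p^2\lambda+O(p\lambda),\]
so it is zero.

\smallskip
\emph{The function $\kappa=-\tilde\alpha/(d\chi')$ is horizontal.} We now know that $\varphi_3$, viewed as a form of degree $d-3$, has a multiple root $\tau$. If $\tau=\infty$, then $b_{d-3}=0$, and \eqref{eq:b} gives $b_{d-1}=0$ and $\kappa=1$.

Otherwise $\tau$ is separable over $K$, and $\tau\neq\chi$ since $b_0\neq0$. If $\tau$ is a multiple root of $\varphi_i$, differentiating $\varphi_i(\tau)=0$ gives $\varphi_i'(\tau)=0$. For $i\geq2$, it is then a multiple root of $\varphi_{i-1}$, by \eqref{eq:R2} and \eqref{eq:R1}. So $\tau$ is a multiple root of $\varphi_1$, and the same equations give
\[
(\partial_s\varphi)(\tau)=d\kappa(\tau-\chi)^{d-1},\qquad\varphi(\tau)=\kappa(\tau-\chi)^d.
\]
Differentiating the second identity and substituting the first yields $\kappa'=0$.

\smallskip
\emph{Conclusion.} Since $\kappa\in k^\times\alpha r_0^{p-1}/\Theta$, the function $\kappa_1=r_0'/r_0$ equals $\alpha'/\alpha-\Theta'/\Theta$ and has height $O(\lambda)$. The covector $\ell_0'-\kappa_1\ell_0$ kills $R$ and has height $O(\lambda)$, which is less than $pd_1$. So it is a multiple of $\ell_0^p$, and $\Theta=0$. This is a contradiction.
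\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
The assumption $J\neq0$ led to \eqref{eq:alpha}, which Lemmas \ref{lem:theta0} and \ref{lem:theta1} exclude. So $J=0$, and Proposition \ref{prop:J0} applies.
\end{proof}

\section{Classification of spaces $L_{\lambda p^{n-1},n}$ for $\lambda\leq(p-1)p^{n-2}$}

We now translate Theorem \ref{thm:power} into a description of $Q$. Part (i) below is the converse of Lemma \ref{lem:suff}.

\begin{theorem}\label{thm:structure}
Let $p\geq p_0$ and $n\geq3$, and let $Q$ be an admissible vector of degree $\lambda$ satisfying \eqref{eq:crit}. Then there are $w,\nu\in A$, $B\in A^n$ and an integer $u\geq0$ such that:
\begin{enumerate}
\item $W\in k^\times w^{p-2}$ and $(w\Delta)'\in k^\times$;
\item $\nu Q=B^p-w^{p-1}B$, $(wQ)'\in k^\times B^p$ and $\Delta_n(B)\in k^\times\nu^{\pi_{n-1}}$;
\item $\deg B=u\pi_{n-1}$, $\deg\nu=u\pi_n$ and $\lambda=(p-1)\deg w-up^{n-1}$;
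\item $\lambda\geq p-1+u\bigl((p-1)p^{n-2}-1\bigr)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F=\beta^d$ as in Theorem \ref{thm:power}.

\smallskip
\emph{Proof of (i).} Expand \eqref{eq:F} by the Leibniz rule and set $T=m$. Only one term survives, and we get $\beta^p(Q)^{p-2}=F^{[p]}(m)=\pm W^{p-1}$. Hence there is $w\in A$ with
\[\beta^p(Q)=w^{p-1},\qquad W\in k^\times w^{p-2}.\]
Since $\beta(R)=1$, the pair $\beta,P$ is a basis of $\calN$. In this basis $m$ becomes $(w^{p-1},\Delta)$, whose Wronskian is $\pm w^{p-2}(w\Delta)'$. By \eqref{eq:basic}, it follows that $(w\Delta)'\in k^\times$. In particular $w$ is squarefree.

\smallskip
\emph{Proof of (ii).} Let $\omega=\deg w$. The leading coefficient of $\beta$ kills $q,\dots,q^{p^{n-2}}$, so that of $\beta^p$ does not kill $q$. Hence $(p-1)\omega=\deg\beta^p(Q)\geq\lambda$.

The vector $(wQ)''$ is killed by $\beta^p$ and $P^p$, because $\beta^p(wQ)=w^p$ and $P^p(wQ)=w\Delta$. So it lies in $\sum_{1\leq i\leq j}AQ^{p^i}$ for some minimal $j$ with $0\leq j\leq n-2$. The multivector
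\[\Xi=Q\wedge Q'\wedge Q^p\wedge\dots\wedge Q^{p^j}\]
is nonzero, as $W\neq0$, and $w^2\Xi=wQ\wedge(wQ)'\wedge Q^p\wedge\dots\wedge Q^{p^j}$ is horizontal. Since $w$ is squarefree, $w^{p-2}$ divides $\Xi$. Therefore $(p-2)\omega\leq2\lambda p^j$. If $j\geq1$, we also have $\omega+\lambda\geq\deg(wQ)''\geq\lambda p^j$, and the two inequalities are incompatible. So $j=0$, which gives $(wQ)''=0$ and $\omega<\lambda$.

We can thus write $(wQ)'=B^p$, and $p\deg B<\lambda+\omega\leq p\omega$. We have
\[P(B)^p=(w\Delta)'\in k^\times,\qquad P(B^p)=wW\in k^\times w^{p-1}.\]
After multiplying $w$ by a constant, $B^p-w^{p-1}B$ lies in $\ker P$. Its degree is less than $p\omega<p\lambda$, so it equals $\nu Q$ for some $\nu\in A$. As $\deg B<\omega$, we have $\nu\neq0$. Substituting this expression for $Q$ in the definition of $P$ gives
\begin{equation}\label{eq:PB}
P(B)=\Delta_n(B)/\nu^{\pi_{n-1}},
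\end{equation}
which completes (ii).

\smallskip
\emph{Proof of (iii).} Since $\deg B<\omega$, the leading coefficient of $B$ is proportional to $q$, and $\lambda=(p-1)\omega+\deg B-\deg\nu$. Taking degrees in \eqref{eq:PB} gives $\pi_n\deg B=\pi_{n-1}\deg\nu$. The claim follows, because $\pi_n$ and $\pi_{n-1}$ are coprime.

\smallskip
\emph{Proof of (iv).} By (ii), $Q\wedge Q'$ is a nonzero constant times $w^{p-2}(B\wedge B^p)/\nu$, which has degree $(p-2)\omega+up\pi_{n-2}$. This degree is less than $2\lambda$. By (iii) we get $\omega\geq1+u(2p^{n-2}+\pi_{n-2})$, and substituting in the formula for $\lambda$ gives (iv).
\end{proof}

\begin{theorem}\label{thm:class}
Let $p\geq p_0$, $n\geq3$ and $\lambda\leq(p-1)p^{n-2}$. Every space $L_{\lambda p^{n-1},n}$ is an \'etale pullback of a standard space. Such a space exists if and only if $\lambda=p-1$ or $p(p-1)$ divides $\lambda$. In particular there is none for $p>\lambda+1$, and for $p=\lambda+1$ each one is equivalent to a standard space.
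\end{theorem}
\begin{proof}
Theorem \ref{thm:structure}(iv) forces $u=0$, so $B$ and $\nu$ are constant. Then $Q'=w^{p-2}w'B/\nu$, and $W\in k^\times w^{p-2}$ gives $w'\in k^\times$. By the product formula for $\Delta_n(Q)$, the poles of the space are the points $x$ such that $w(x)$ is a nonzero element of the $\F_p$-span of the entries of $B$. These are the poles of the pullback of a standard space by $w$, and a space is determined by its poles \cite[Corollary 2.11]{MPT}. Finally $\lambda=(p-1)\deg w$, and the possible degrees of $w$ are $1$ and the positive multiples of $p$.
\end{proof}

\section{New examples of spaces $L_{\lambda p^{n-1},n}$}

In this section $p$ is any prime and $n\geq2$. We construct vectors $Q=(B^p-w^{p-1}B)/\nu$ with $B$ non-constant. Formula \eqref{eq:PB} holds for every vector of this shape.

\begin{theorem}\label{thm:examples}
Let $u\geq0$, and let $j$ be $1$ or a positive multiple of $p$. There is a space $L_{\lambda p^{n-1},n}$ with
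\[\lambda=pu(p^n-p^{n-1}-1)+(p-1)j.\]
If $p-1\nmid u$, it is not an \'etale pullback of a standard space.
\end{theorem}
\begin{proof}
Take a general $U\in A^n$ of degree $u$. By the product formula, $\nu_0=\Delta_n(U)$ is squarefree of degree $u\pi_n$. Let $B_0$ be the vector of coefficients of $\det(\,\cdot\,,U,\dots,U^{p^{n-2}})$. An identity of Fresnel and Matignon (see \cite[Lemma 4.1]{MPT}) states that $\Delta_n(B_0)=\nu_0^{\pi_{n-1}}$. In particular $\deg B_0=u\pi_{n-1}$, and the entries of its leading coefficient are $\F_p$-independent.

At a root $x$ of $\nu_0$, the entries of $U(x)$ satisfy a single $\F_p$-linear relation, and $B_0(x)$ is proportional to its vector of coefficients. By interpolation there is $\gamma\in A$ with $B_0^p\equiv\gamma^{p-1}B_0\pmod{\nu_0}$. We choose $\deg\gamma<\deg\nu_0$ if $j=1$, and $\deg\gamma=\deg\nu_0+j/p$ otherwise. Set
\[
B=B_0^p,\qquad\nu=\nu_0^p,\qquad w=X\nu+\gamma^p,\qquad Q=(B^p-w^{p-1}B)/\nu.
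\]
Then $Q\in A^n$ and $\deg w=\deg\nu+j>\deg B$, so $Q$ is admissible of the stated degree. We have $Q'=w^{p-2}B$ and $(wQ)'=B^p$, and $P(B)=1$ by \eqref{eq:PB}. Hence $W=w^{p-2}$ and $(w\Delta)'=1$, and Lemma \ref{lem:suff} applies.

For the last claim, note that $\lambda\equiv-u\pmod{p-1}$, whereas $p-1$ divides $\lambda$ for an \'etale pullback of a standard space.
\end{proof}

In dimension two there are smaller examples. For $p=3$ they have $\lambda=4$, a case found and classified in \cite[\S6.1]{MPT}.

\begin{proposition}\label{prop:dim2}
For every odd $p$, there is a space $L_{\lambda p,2}$ with $\lambda=(p-1)^2$.
\end{proposition}
\begin{proof}
Let $N$ be an anisotropic binary quadratic form over $\F_p$. Choose $b\in k^2$ with $\det(b,b^p)=1$ and $N(b)\neq0$, and set
\[
B=bX^{p-1}-b^p,\qquad\nu=\det(B,B^p),\qquad w=XN(B),\qquad Q=(B^p-w^{p-1}B)/\nu.
\]
Let $y=X\nu$, $Z=XB$ and $f=N(Z)=Xw$. Expanding gives $y=X^{p^2}-\det(b,b^{p^2})X^p+X$ and $Z=Z^p-yb^p$.

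The roots $x$ of $\nu$ are simple and nonzero. At each of them $Z(x)$ is a nonzero element of $\F_p^2$, so $f(x)\in\F_p^\times$ and $B(x)^p=x^{1-p}B(x)=w(x)^{p-1}B(x)$. Thus $Q\in A^2$, and it is admissible of degree $(p-1)^2$.

From $Z=Z^p-yb^p$ we get $f=f^p-hy+N(b)^py^2$ with $h$ horizontal. Hence
\[
X^pwQ=\frac{fZ^p-f^pZ}y=\bigl(N(b)^py-h\bigr)Z^p+f^pb^p,
\]
and $(wQ)'=N(b)^pB^p$. Since $P(B)=1$ and $P(B^p)=w^{p-1}$, we find $W=N(b)^pw^{p-2}$ and $(w\Delta)'=N(b)^p$. Lemma \ref{lem:suff} concludes the proof.
\end{proof}

\begin{remark}\label{rmk:rest}
Suppose that $B'=0$ in Theorem \ref{thm:structure}. Then $\nu'=0$, $p$ divides $u$, and $w'\in k^\times\nu$, so $\lambda$ is one of the values in Theorem \ref{thm:examples}. For $n\geq3$ and $p\geq p_0$, these would therefore be all the values that occur if one could show that $B'$ always vanishes. We have not been able to decide this.
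\end{remark}

\appendix

\section{Polynomial vectors and binary forms}

\subsection{Reduced bases}\label{app:bases}
A basis $e_1,\dots,e_h$ of a saturated submodule $M\subset A^n$ is \emph{reduced} if the leading coefficients of the $e_i$ are linearly independent. In that case $\deg\sum c_ie_i=\max(\deg c_i+\deg e_i)$ for all $c_i\in A$. Reduced bases exist, and the sum of their degrees is the same for $M$ and for its annihilator \cite{Forney}. The entrywise $p$-th powers of a reduced basis again form a reduced basis of a saturated submodule.

\subsection{Invariants}\label{app:inv}
A homogeneous $\mathrm{SL}_2$-invariant of degree $N$ of the form $\sum g_iT_0^{D-i}T_1^i$ is a combination of monomials $g_{i_1}\cdots g_{i_N}$ with $i_1+\dots+i_N=ND/2$. So a bound on the order or the degree of $g_i$ that is affine in $i$ gives, for the invariant, $N$ times its value at $i=D/2$. The discriminant is an invariant of degree $2D-2$. If all homogeneous invariants of positive degree vanish at a nonzero form, then it has a root of multiplicity greater than $D/2$ over the algebraic closure. This is Hilbert's description of null forms, which holds in every characteristic \cite[Chapter 4, \S1 and Appendix to Chapter 1]{MFK}.

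\subsection{Resultants}\label{app:res}
Suppose that two polynomials in $\calO_x[s]$ are both divisible by $(s-\sigma)^h$ modulo $(X-x)^j$. Then their resultant has order at least $jh$ at $x$. Indeed, the cokernel of the Sylvester matrix surjects onto $\calO_x[s]/((X-x)^j,(s-\sigma)^h)$, which has length $jh$. For a binary form of degree less than $p$, this applies to the discriminant, which is a constant times the resultant of the two partial derivatives.

\end{document}
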